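# Stratified Higher Criticism and the Optimal Phase Diagram for Comparing Two Large Frequency Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho and Kipnis located the phase transition of Higher Criticism (HC) for rare and weak differences between two tables with $N$ categories. They assumed equal sample sizes, and expected counts that are either all much larger or all much smaller than $\log N$. We remove these restrictions and determine the phase transition of the best possible test. A version of HC that stratifies the categories by total count is valid for every unknown baseline, and it attains the local minimax boundary at every baseline. Under low counts it detects every positive intensity, whereas HC does not. We also find the phase transition of HC itself for every baseline, and the minimax boundary over all baselines. The latter is a new curve, given by a fixed-point equation. For equal sample sizes it lies strictly between the two Donoho–Kipnis curves. Their low-counts curve turns out to be the minimax boundary when the differences may be placed adversarially.

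## 1. Introduction

### 1.1 Two tables with an unknown baseline

Tables of word frequencies or of reported symptoms usually contain a few common categories, many nearly empty ones, and everything in between. We wish to decide whether two such tables have the same source, when any differences are modest and confined to a few unknown categories.

Donoho and Kipnis [8] compute a binomial P-value for each category and combine these by HC. They obtain one phase transition curve for uniformly high counts and another for uniformly low counts. They conjecture that HC is not optimal for very low counts, and they leave unequal sample sizes largely open. We find the optimal phase diagram with no assumption on the baseline, together with a single test that attains it.

### 1.2 Analysis framework

Fix a rarity $\beta\in(1/2,1)$, an intensity $r>0$ and a known ratio $\tau>0$ of sample sizes. Put
$$L=\log N,\qquad \epsilon=N^{-\beta},\qquad h=\sqrt{r/2},\qquad \omega=\frac{2\tau}{1+\tau}.$$
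The samples have sizes about $\tau n$ and $n$, and category (or *cell*) $i$ has frequency $P_i$. The *baseline* is the unknown vector $\mathbf a\in[0,\infty)^N$ with $a_i=nP_i/L$. Write
$$Q_{a,b}=\mathrm{Pois}(\tau aL)\otimes\mathrm{Pois}(bL),\qquad Q_a=Q_{a,a},\qquad a^\pm=(\sqrt a\pm h)_+^2 .$$
The pairs of counts $(X_i,Y_i)$ are independent, with
$$H_0(\mathbf a):\ (X_i,Y_i)\sim Q_{a_i},\qquad H_1(\mathbf a):\ (X_i,Y_i)\sim(1-\epsilon)Q_{a_i}+\tfrac\epsilon2Q_{a_i,a_i^+}+\tfrac\epsilon2Q_{a_i,a_i^-}.\tag{1}$$
For $\tau=1$ this is the model of [8]. A cell drawn from one of the last two components is called *perturbed*.

A two-sample test must be valid whatever the common rates are. Its risk over a set $\mathcal A$ of baselines is therefore
$$\sup_{\mathbf c\in[0,\infty)^N}\Pr\nolimits_{H_0(\mathbf c)}(\text{reject})+\sup_{\mathbf a\in\mathcal A}\Pr\nolimits_{H_1(\mathbf a)}(\text{accept}).$$
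The test is *asymptotically powerful* over $\mathcal A$ if the risk tends to $0$. It is *asymptotically powerless* if the lower limit of the risk is at least $1$.

We say that a sequence of baselines has *profile* $\psi:[0,\infty]\to\{-\infty\}\cup[0,1]$ if, for each $a$, the upper and lower limits of
$$\log_N\#\{i:a_i\in U\}$$
both decrease to $\psi(a)$ as the open neighborhood $U$ shrinks to $a$. Thus about $N^{\psi(a)}$ cells have rate near $aL$. Every sequence has a subsequence with a profile, and our results hold along subsequences, so this is no restriction. The low and high counts cases of [8] have profiles supported on $\{0\}$ and on $\{\infty\}$.

### 1.3 Binomial P-values and Higher Criticism

Given the data, let $B\sim\mathrm{Bin}(X_i+Y_i,1/(1+\tau))$ and set
$$\pi_i=\min\{1,\ 2\Pr(B\le Y_i),\ 2\Pr(B\ge Y_i)\}.$$
Let $\tilde\pi_i\le\pi_i$ be the usual randomized version, which is uniform under every null. For fixed $\alpha_0\in(0,1)$, put
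$$\mathrm{HC}^\star=\max_{i\le\alpha_0N}\sqrt N\,\frac{i/N-\tilde\pi_{(i)}}{\sqrt{\tilde\pi_{(i)}(1-\tilde\pi_{(i)})}}.$$
The *HC test* rejects when $\mathrm{HC}^\star>L$. Its level tends to zero, because $\mathrm{HC}^\star=O_P(\sqrt{\log\log N})$ for independent uniform P-values [7].

The two curves of [8] have the variational forms
$$\rho_{\sf high}(\beta)=\sup_{1<k\le2}\frac{2(\beta-1/k)_+}{k-1},\qquad \rho_{\sf low}(\beta)=\sup_{1<k\le2}\frac{2(\beta-1/k)_+}{2^{1-1/k}-1}.$$
We use these formulas for all real $\beta<1$. Both vanish for $\beta\le1/2$.

### 1.4 Stratified Higher Criticism

Let $T_i=(X_i+Y_i)/((1+\tau)L)$. For an interval $J$ and $u\in\{1/N,2/N,\dots,1\}$, define
$$O(J,u)=\#\{i:T_i\in J,\ \pi_i\le u\},\qquad E(J,u)=\sum_{i:T_i\in J}\Pr\nolimits_{H_0}(\pi_i\le u\mid T_i).$$
The conditional probabilities are binomial and do not involve the baseline. The *SHC test* rejects when
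$$\mathrm{SHC}=\max_{J,u}\frac{O(J,u)-E(J,u)}{\sqrt{1+E(J,u)}}>4L.$$
It uses no randomization and no knowledge of $(\mathbf a,\beta,r)$. Its level is at most $1/N$ for all $N\ge5$ (Lemma 4.5). The idea of restricting HC according to total counts is due to Chan [6]; see Section 1.9.

### 1.5 Performance of the SHC test

Let $D(x|a)=x\log(x/a)-x+a$, with $D(0|a)=a$ and $D(x|0)=\infty$ for $x>0$. For $z=(x,y)\in[0,\infty)^2$, put
$$I_{a,b}(z)=\tau D(x|a)+D(y|b),\qquad I_c=I_{c,c}.$$
For a function $\psi$ on $[0,\infty]$ that is bounded above, define
$$m_\psi(z)=\sup_{0<c<\infty}[\psi(c)-I_c(z)]_+,\qquad G_\psi(a,b)=\inf_z\{I_{a,b}(z)+\tfrac12m_\psi(z)\},$$
and
$$\Phi\psi(a)=\beta+\begin{cases}G_\psi(0,h^2),&a=0,\\ \min\{G_\psi(a,a^+),G_\psi(a,a^-)\},&0<a<\infty,\\ \min_{v\in\mathbb R}\{\omega(v-h)^2+\tfrac12[\psi(\infty)-\omega v^2]_+\},&a=\infty.\end{cases}$$
The phase diagram is determined by the sign of
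$$\Xi(\psi)=\sup_{a\in[0,\infty]}\{\psi(a)-\Phi\psi(a)\}.$$
Let $\mathcal N_\eta(\mathbf a)$ consist of all permutations of the vectors $\mathbf a'$ with $|a_i'-a_i|\le\eta a_i$ for every $i$.

**Theorem 1.1 (Every baseline).** *Let $\mathbf a$ have profile $\psi$.*

*(i) Region of full power. If $\Xi(\psi)>0$, the SHC test is asymptotically powerful over $\mathcal N_{\eta_N}(\mathbf a)$ for every sequence $\eta_N\to0$.*

*(ii) Region of no power. If $\Xi(\psi)<0$, there is a sequence $\eta_N\to0$ such that every test, even one depending on $(\mathbf a,\beta,r)$, is asymptotically powerless over $\mathcal N_{\eta_N}(\mathbf a)$. If $\psi(\infty)<\beta$, one may take $\eta_N=0$.*

**Corollary 1.2.** *In each of the following cases, (i) applies for $r>\rho$ and (ii) applies for $r<\rho$.*

*(a) If $\max_ia_i\to0$, then $\rho=0$.*

*(b) If $\min_ia_i\to\infty$, then $\rho=\frac{1+\tau}{2\tau}\rho_{\sf high}(\beta)$.*

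*(c) Let $\tau=1$, let $P_i\propto(i+i_0)^{-\xi}$ with $\xi>1$ and $i_0>-1$, and let $n=N^{\kappa\xi}$. Then*
$$\rho=\begin{cases}\kappa\,\rho_{\sf low}\big(1-\frac{1-\beta}\kappa\big),&0<\kappa<\beta,\\[2pt] \kappa\min\big\{\rho_{\sf low}\big(1-\frac{1-\beta}\kappa\big),\ \rho_{\sf high}\big(\frac\beta\kappa\big)\big\},&\beta<\kappa<1.\end{cases}$$

Part (a) confirms the suboptimality conjecture of [8], in their model and throughout their low counts case.

### 1.6 Performance of the HC test

We identify a number $p$ with the constant function $p$.

**Theorem 1.3.** *Let $\mathbf a$ have profile $\psi$, and put $\Xi_{\rm HC}=\sup_a\{\psi(a)-\Phi1(a)\}$. If $\Xi_{\rm HC}>0$, the HC test is asymptotically powerful at $\mathbf a$. If $\Xi_{\rm HC}<0$, every test based on the unordered values $\tilde\pi_1,\dots,\tilde\pi_N$ is asymptotically powerless at $\mathbf a$.*

Lemma 4.2 gives $\Phi1$ explicitly. For $\tau=1$, profiles supported on $\{0\}$ and on $\{\infty\}$ recover $\rho_{\sf low}$ and $\rho_{\sf high}$.

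### 1.7 The minimax phase diagram

For $\gamma\in(0,\infty]$, let $\mathcal A_\gamma$ be the set of all baselines with $n=L\sum_ia_i\le N^\gamma$. Thus $\mathcal A_\infty$ is unrestricted. Define
$$\Phi_\gamma\psi(0)=\Phi\psi(0),\qquad \Phi_\gamma\psi(a)=\min\{\gamma,\Phi\psi(a)\}\quad(a>0).$$
The map $\Phi_\gamma$ is monotone and contracts the supremum norm by a factor $1/2$. It therefore has a unique bounded fixed point $\psi^*$. Put $V=\psi^*(0)$ if $\gamma\le1$, and $V=\sup\psi^*$ if $\gamma>1$. Let
$$\rho^*(\beta,\gamma)=\inf\{r>0:V<1\}.$$

**Theorem 1.4 (Minimax boundary).** *The number $\rho^*(\beta,\gamma)$ is finite. It takes one value $\rho^*(\beta)$ for all $\gamma>1$.*

*(i) If $r>\rho^*(\beta,\gamma)$, the SHC test is asymptotically powerful over $\mathcal A_\gamma$.*

*(ii) If $r<\rho^*(\beta,\gamma)$, every test is asymptotically powerless over $\mathcal A_\gamma$.*

*For $\tau=1$, moreover:*

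*(iii) $\rho^*(\beta,\gamma)=\gamma\,\rho_{\sf low}(1-(1-\beta)/\gamma)$ whenever $\gamma\le\beta$.*

*(iv) $\rho_{\sf high}(\beta)<\rho^*(\beta)<\rho_{\sf low}(\beta)$ for all $\beta\in(1/2,1)$.*

*(v) $\rho^*(\beta)=\beta\,\rho_{\sf low}(2-1/\beta)$ for $\beta\ge0.95$.*

At $\beta=0.95$, the three values in (iv) are about $1.21$, $2.07$ and $2.19$.

Model (1) scatters the differences at random. When they may be placed anywhere, the low-counts curve becomes a limit for all tests.

**Theorem 1.5 (Arbitrary placement).** *Let $\tau=1$. Take as alternatives all laws $\bigotimes_iQ_{a_i,b_i}$ such that $|\sqrt{a_i}-\sqrt{b_i}|\ge h$ on a set of $\lceil N^{1-\beta}\rceil$ cells and $a_i=b_i$ elsewhere. If $r>\rho_{\sf low}(\beta)$, the HC and SHC tests are asymptotically powerful over this class. If $r<\rho_{\sf low}(\beta)$, every test is asymptotically powerless over it.*

### 1.8 The one-sample setting

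For a uniform baseline, SHC does as well as a test that is told the baseline. Put $\varphi_k(u)=u^k-ku+k-1$ and, for $0<a<\infty$,
$$\beta_0(r,a)=\min_{1\le k\le2}\frac{1+a\varphi_k(a^+/a)}k,\qquad \beta_0(r,0)=1,\qquad \beta_0(r,\infty)=\min_{1\le k\le2}\Big\{\frac1k+(k-1)r\Big\}.$$

**Theorem 1.6.** *Suppose that all $a_i$ equal $a_N$, where $a_N\to a\in[0,\infty]$. If $\beta<\beta_0(r,a)$, the SHC test is asymptotically powerful at $\mathbf a$. If $\beta>\beta_0(r,a)$, the total variation distance between $H_0(\mathbf a)$ and $H_1(\mathbf a)$ tends to zero.*

These known-baseline boundaries are due to Arias-Castro and Wang [2] in the extreme cases. For $0<a<\infty$ and one-sided perturbations they are due to Chan [6]. The new point is that a test valid for all baselines attains them. For $a=\infty$ the boundary is $r=\rho_{\sf high}(\beta)/2$.

### 1.9 Related settings

The closest earlier work is that of Chan [6], who proves that HC becomes optimal when it is maximized over sets of cells whose totals exceed a threshold. In his model the totals are i.i.d. with a smooth convex rate function. They have the same law under both hypotheses, and the non-null cells share one natural parameter. In (1) the rates are arbitrary, and a perturbation changes the total. This leads to different boundaries.

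Kipnis [9] proves optimality of $\rho_{\sf high}$ under high counts among tests based on the P-values. Corollary 1.2(b) concerns all tests. Bhattacharya and Mukherjee [4] obtain sharp constants for sparse uniformity testing, a one-sample problem. Cai and Wu [5] and Kotekal [10] treat general sparse mixtures with a specified null, and we use the Hellinger method of [5].

Benchmarks that are local to one distribution up to relabeling appear in closeness testing [1, 11]. The idea that shared heavy categories can conceal differences in light ones also comes from that literature [3].

### 1.10 Structure of this paper

Section 2 explains the formulas informally. Section 3 discusses the scope of the results. Section 4 contains the proofs.

## 2. Where Can the Evidence Hide?

This section is heuristic and is not used in the proofs.

Plot each cell at $Z_i=(X_i/(\tau L),Y_i/L)$. Perturbed cells with rates $(a,b)$ place about $N^{\psi(a)-\beta-I_{a,b}(z)}$ points near $z$. Unperturbed cells of all rates place at most about $N^{m_\psi(z)}$ points there. The former are visible when their number exceeds the square root of the latter. Hence $N^{\Phi\psi(a)}$ is the largest number of cells of rate $aL$ whose perturbations the table can conceal.

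HC discards the totals, so each P-value competes with all $N$ others. This replaces $\Phi\psi$ by $\Phi1$.

To conceal differences among nearly empty cells, a table needs cells of larger rate. Those cells are perturbed too, so they need further cells to conceal their own differences, and so on. The equation $\psi^*=\Phi\psi^*$ describes the largest table that conceals all of its own perturbations. In Theorem 1.5 the concealing cells can be left unperturbed, and the boundary rises to $\rho_{\sf low}$.

## 3. Discussion

**Neighborhoods.** Theorem 1.1(ii) cannot hold with $\eta_N=0$ for all baselines. For uniform high counts and $\rho_{\sf high}/2<r<\rho_{\sf high}/\omega$ we have $\Xi<0$, yet SHC is powerful by Theorem 1.6.

**Randomization.** Discrete P-values are conservative, so centering their count at its nominal mean introduces a negative drift. SHC avoids this by centering at the exact conditional mean. Our statements about HC concern randomized P-values.

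**What remains open.** We do not treat points on the boundaries, multinomial sampling, or unknown or unbounded $\tau$. Outside parts (iii) and (v) of Theorem 1.4, we have no closed form for $\rho^*$. There it is characterized by the fixed point $\psi^*$, which the iterate $\Phi_\gamma^j0$ approximates to within $2^{1-j}$.

## 4. Proofs

### 4.1 Technical lemmas

For $1\le k\le2$ and $c>0$, put
$$c_k(a,b)=\Big(\frac{\tau a^k+b^k}{1+\tau}\Big)^{1/k},\qquad \Lambda_k=(1+\tau)(c_k-c_1),\qquad R_k(a,b;c)=\frac ck\Big\{\tau\varphi_k\Big(\frac ac\Big)+\varphi_k\Big(\frac bc\Big)\Big\}.$$
Write $\bar z=c_1(z)$ and $K(z)=I_{\bar z}(z)$. For a cell with counts $(X,Y)$, put $Z=(X/(\tau L),Y/L)$, so that $T=\bar Z$. Direct calculation gives
$$I_c(z)=K(z)+(1+\tau)D(\bar z|c),\qquad \Big\|\frac{dQ_{a,b}}{dQ_c}\Big\|_{L^k(Q_c)}=N^{R_k(a,b;c)},\qquad R_k(a,b;c_k)=\Lambda_k(a,b).\tag{2}$$
Chernoff's bound gives, for every interval $J$,
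$$\pi\le2N^{-K(Z)},\qquad Q_{a,b}(T\in J)\le N^{-(1+\tau)\inf_{t\in J}D(t|c_1(a,b))}.\tag{3}$$
We always have $D(x|a)\ge(\sqrt x-\sqrt a)^2$. If $a,x\to\infty$ with $d=\sqrt x-\sqrt a$ bounded, Taylor expansion gives, uniformly in $k$,
$$D(x|a)=2d^2+o(1),\quad a\varphi_k(x/a)=2k(k-1)d^2+o(1),\quad \sqrt{c_k(a,x)}=\sqrt a+\frac d{1+\tau}+o(1).\tag{4}$$
For fixed $v$ and large $a$, define $z_a=(x,y)$ by $\sqrt x=\sqrt a-(v-h)/(1+\tau)$ and $\sqrt y=\sqrt x+v$. By (4),
$$I_{a,a^+}(z_a)\to\omega(v-h)^2,\qquad K(z_a)\to\omega v^2\qquad(a\to\infty).\tag{5}$$

**Lemma 4.1 (Profiles).** *(a) Every sequence of baselines has a subsequence with a profile. A profile is upper semicontinuous and has maximum $1$. If $C\subset[0,\infty]$ is closed and $F:C\to[0,\infty]$ is lower semicontinuous, then*
$$\limsup_N\ \log_N\sum_{i:a_i\in C}N^{-F(a_i)}\le\max_C(\psi-F).\tag{6}$$
*(b) Every upper semicontinuous $\psi:[0,\infty]\to\{-\infty\}\cup[0,1]$ with maximum $1$ is the profile of a sequence with $n\le L^{O(1)}N^{\sup_{a>0}\psi(a)}$.*

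*Proof.* (a) By diagonalization, make $\log_N\#\{i:a_i\in U\}$ converge for every $U$ in a countable base. This yields a profile. Upper semicontinuity follows from the definition.

Given $\delta>0$, each $a\in C$ has a neighborhood that eventually contains at most $N^{\psi(a)+\delta}$ of the $a_i$, and on which $F\ge\min\{F(a),1/\delta\}-\delta$. A finite subcover gives (6). Taking $F=0$ shows that $\max\psi=1$.

(b) Cover $[0,\infty]$ by $[L,\infty]$ and $\lceil L\rceil^2$ equal closed subintervals of $[0,L]$. In each, choose a maximizer $c$ of $\psi$, and give $\lceil N^{\psi(c)}/L^3\rceil$ cells the value $\min\{c,L\}$. This uses $o(N)$ cells. Give the rest the value $\min\{c^*,L\}$, where $\psi(c^*)=1$. Every neighborhood of $a$ eventually contains an interval of the cover that contains $a$, which gives the lower limit. Upper semicontinuity gives the upper limit. The bound on $n$ holds because all $a_i\le L$. ∎

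**Lemma 4.2 (Duality).** *For $0\le\theta\le1/2$ and $c>0$, the function $I_{a,b}-\theta I_c$ is convex. For $p\ge0$ and $w>0$,*
$$\min_z\{I_{a,b}+\tfrac12[p-I_c]_+\}=\max_{1\le k\le2}\{(1-\tfrac1k)p-R_k(a,b;c)\},\tag{7}$$
$$G_p(a,b)=\max_{1\le k\le2}\{(1-\tfrac1k)p-\Lambda_k(a,b)\},\tag{8}$$
$$\min_v\{w(v-h)^2+\tfrac12[p-wv^2]_+\}=\max_{1\le k\le2}\{(1-\tfrac1k)p-(k-1)wh^2\}.\tag{9}$$
*The infimum defining $G_p(a,b)$ is attained at a point with $\bar z\ge c_1(a,b)$. The function $\Phi p$ is continuous on $[0,\infty]$.*

*Proof.* Put $\theta=1-1/k$. Where it is finite, $I_{a,b}-\theta I_c$ is strictly convex. Differentiation shows that its minimum is $-R_k(a,b;c)$, attained at $z=c^{1-k}(a^k,b^k)$. Write $\frac12[t]_+=\max_{0\le\theta\le1/2}\theta t$. The resulting objective is continuous, convex in $z$ and affine in the compact variable $\theta$. The minimax theorem [12] lets us exchange the minimum and the maximum, which proves (7). The same argument proves (9), since $\min_v\{(v-h)^2-\theta v^2\}=-(k-1)h^2$.

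For (8), assume $(a,b)\ne(0,0)$, the other case being immediate. By (2), $m_p=[p-K]_+$, and $I_{a,b}-\theta K=\sup_c(I_{a,b}-\theta I_c)$ is convex. For $c=c_k(a,b)$, the minimizer above has $\bar z=c$, so $K=I_c$ there. Hence it is also the unique minimizer of $I_{a,b}-\theta K$, with value $-\Lambda_k$. The minimax theorem gives (8). The infimum in $G_p$ is attained because $I_{a,b}$ has compact sublevel sets. At the resulting saddle point, $\bar z=c_k\ge c_1$.

Continuity at $\infty$ follows from (4), which gives $\Lambda_k(a,a^\pm)\to(k-1)\omega h^2$. Continuity at $0$ holds because $G_p(a,a^-)\to p/2\ge G_p(0,h^2)$ as $a\to0$. ∎

**Lemma 4.3.** *If $\tau=1$, then*
$$(2^{1-1/k}-1)(\sqrt a-\sqrt b)^2\le\Lambda_k(a,b)\le(k-1)(\sqrt a-\sqrt b)^2.$$
*The first inequality is an equality if $ab=0$. It is strict if $k>1$, $ab>0$ and $a\ne b$.*

*Proof.* By homogeneity, symmetry and continuity, take $(a,b)=(e^{-u},e^u)$ with $u>0$. The first inequality is equivalent to
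$$a+b-(a^k+b^k)^{1/k}\le2-2^{1/k},$$
with equality at $u=0$. Put $t=a/b$. The derivative in $u$ of the left side has the sign of $(1+t^k)^{1-1/k}-(1-t^k)/(1-t)$. For $k>1$ this is negative, since concavity gives
$$(1+t^k)^{1-1/k}\le1+(1-\tfrac1k)t^k<1+(k-1)t\le1+t\,\frac{1-t^{k-1}}{1-t}=\frac{1-t^k}{1-t}.$$

For the second inequality, put $f(u)=\cosh(ku)^{1/k}$. We need $g=1+k(\cosh u-1)-f\ge0$. Since $f''=f+(k-1)f^{1-2k}\le f+k-1$, we have $g''\ge g$. Also $g(0)=g'(0)=0$. Therefore $g(u)=\int_0^u\sinh(u-s)(g''-g)(s)\,ds\ge0$. ∎

**Lemma 4.4 (Small P-values).** *Fix $\delta>0$ and put $q(z)=\min\{K(z),1\}$. For all large $N$, uniformly over $a,b,z$ with $I_{a,b}(z)\le1$,*
$$Q_{a,b}\big(|\sqrt T-\sqrt{\bar z}|\le\delta,\ \pi\le N^{\delta-q(z)}\big)\ge N^{-I_{a,b}(z)-\delta}.$$

*Proof.* Both $\sqrt{\bar z}$ and $\sqrt{K(z)}$ are Lipschitz functions of $(\sqrt x,\sqrt y)$. The first is a norm. For the second, $x/\bar z$ is bounded, so
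$$|\partial K/\partial\sqrt x|=2\tau\sqrt x\,|\log(x/\bar z)|\le C|\sqrt x-\sqrt{\bar z}|\le C'\sqrt K,$$
and likewise for $y$.

A Poisson variable $W$ with mean $\lambda$ satisfies $\mathbb E(\sqrt W-\sqrt\lambda)^2\le1$. Together with (3), this shows that the event $A$ in the lemma has $Q_{x,y}(A)\to1$ uniformly in $z$. The Kullback–Leibler divergence of $Q_{x,y}$ from $Q_{a,b}$ is $LI_{a,b}(z)$. By data processing,
$$LI_{a,b}(z)\ge Q_{x,y}(A)\log\frac1{Q_{a,b}(A)}-\log2.\qquad∎$$

**Lemma 4.5 (Level and power).** *For $N\ge5$, the SHC test has level at most $1/N$.*

*Let $J$ and $u\in[1/N,1]$ be nonrandom. Let $N_0$ and $N_1$ be the expected numbers of unperturbed and perturbed cells with $T_i\in J$. Let $S$ be the expected number of perturbed cells with $T_i\in J$ and $\pi_i\le u$. If*
$$S\ge N^\delta\big(1+\sqrt{uN_0}+uN_1\big)$$
*for a fixed $\delta>0$, the power of the SHC test tends to one.*

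*Proof.* Under the null, condition on the totals. There are at most $N^3$ distinct pairs of a nonempty stratum and a value of $u$. For each pair and each $s\ge6$, Bernstein's inequality gives
$$\Pr(O-E\ge s\sqrt{1+E})\le e^{-s^2/(2+2s/3)}\le e^{-s}.$$
Take $s=4L$ and a union bound.

For the power, round $u$ up to the grid, which at most doubles it. Split $O=O_0+O_1$ and $E=E_0+E_1$ over unperturbed and perturbed cells. Then $O_0-E_0$ has mean zero and variance at most $2uN_0$, and $\mathbb EE_j\le2uN_j$. Also $O_1\ge S/2$ with probability tending to one. Hence $O-E\ge S/4$ with probability tending to one, while $\sqrt{1+E}=O_P(SN^{-\delta})$. ∎

Part (b) of the next lemma is a moment bound of von Bahr–Esseen type [13].

**Lemma 4.6.** *Let $Q,W$ be probability laws, let $f=dW/dQ$, and let $1\le k\le2$. Norms are taken under $Q$.*

*(a) The squared Hellinger distance between $Q$ and $(1-\epsilon)Q+\epsilon W$ is at most $4\epsilon^k\|f\|_k^k$.*

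*(b) Consider an unordered collection of independent observations, of which at least $M$ have law $Q$ and one further observation has law $W$. Replacing the latter by a draw from $Q$ changes the law of the collection by at most $2M^{1/k-1}\|f\|_k$ in total variation.*

*Proof.* (a) Use $(\sqrt{1+t}-1)^2\le\min\{|t|,t^2\}\le|t|^k$ and $\|f-1\|_k\le2\|f\|_k$.

(b) It suffices to consider these $M+1$ observations in random order. Their density with respect to $Q^{\otimes(M+1)}$ is the average $\bar f$ of $f$ over the coordinates. Splitting $f$ according to whether $f\le t$ gives
$$\mathbb E|\bar f-1|\le\big(t^{2-k}\|f\|_k^k/M\big)^{1/2}+2t^{1-k}\|f\|_k^k.$$
Take $t=M^{1/k}\|f\|_k$. ∎

We also use the standard fact that two product laws merge in total variation if the sum of their coordinatewise squared Hellinger distances, or of their $\chi^2$ divergences, tends to zero.

### 4.2 Region of no power: proof of Theorem 1.1(ii)

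Fix $\eta>0$ and write $\Xi=\Xi(\psi)<0$. We construct a random $\tilde{\mathbf a}\in\mathcal N_\eta(\mathbf a)$ such that the *unordered* table under $H_1(\tilde{\mathbf a})$ is within $o(1)$ in total variation of a mixture of nulls. After a uniformly random relabeling, the same holds for the labeled tables. Every test then has risk at least $1-o(1)$. A diagonal argument supplies $\eta_N\to0$.

**Step 1: large rates.** If $\psi(\infty)<\beta$, take $\tilde{\mathbf a}=\mathbf a$. For a large constant $A$, with probability tending to one no cell with $a_i>A$ is perturbed.

Otherwise, $\psi(\infty)<\Phi\psi(\infty)$ and (9) give $k\in[1,2]$ and $\delta>0$ with
$$\psi(\infty)-k\beta+k(k-1)\omega h^2<-4\delta.$$
Put $\ell=\lceil2/\delta\rceil$, and let $w_j\propto N^{-\delta|j|}$ be probabilities on $\{-\ell,\dots,\ell\}$. Independently for each $i$ with $a_i>A$, set $\tilde a_i=a_{ij}$ with probability $w_j$, where
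$$\sqrt{a_{ij}}=\sqrt{a_i}+\frac{jh}{1+\tau}.$$
Leave the other rates unchanged. Choose $A$ so large that $\tilde{\mathbf a}\in\mathcal N_\eta(\mathbf a)$, that eventually at most $N^{\psi(\infty)+\delta}$ cells have $a_i>A$, and that, by (4),
$$kR_k(a_{ij},a_{ij}^\pm;a_{i,j\pm1})\le k(k-1)\omega h^2+\delta\qquad(|j|<\ell).$$
Cancel the perturbation of any cell with $|j|=\ell$. This costs $O(1/N)$ in total variation. Cell $i$ now has law $(1-\epsilon)\bar Q_i+\epsilon W_i$, where
$$\bar Q_i=\sum_jw_jQ_{a_{ij}},\qquad W_i=\frac12\sum_\pm\sum_{|j|<\ell}w_jQ_{a_{ij},a_{ij}^\pm}+\sum_{|j|=\ell}w_jQ_{a_{ij}}.$$
We have $\bar Q_i\ge w_{j\pm1}Q_{a_{i,j\pm1}}$ and $w_j^kw_{j\pm1}^{1-k}\le N^\delta$. So (2) and Minkowski's inequality give
$$\|dW_i/d\bar Q_i\|_k^k\le CN^{k(k-1)\omega h^2+2\delta}.$$
By Lemma 4.6(a), the squared Hellinger distances sum to $O(N^{-\delta})$. We may thus cancel all perturbations of cells with $a_i>A$. Note that $\Pr(\tilde a_i=a_i)\ge w_0\to1$.

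**Step 2: downward perturbations of small rates.** Put $a_*=\beta-1/2$. For $a_i<a_*$, (2) gives $\chi^2(Q_{a_i,a_i^-}\|Q_{a_i})\le N^{a_*}$. The law of the cell with its downward perturbation cancelled is at least $Q_{a_i}/2$. Hence the $\chi^2$ divergence of the original law from this one is at most $\epsilon^2N^{a_*}$. These divergences sum to at most $N^{1/2-\beta}\to0$, so we cancel all such perturbations.

**Step 3: finitely many concealing rates.** The remaining perturbed cells have rates in the compact set
$$\Gamma=\{(a,a^+):0\le a\le A\}\cup\{(a,a^-):a_*\le a\le A\}.$$
Choose a compact square $\mathcal Z\subset[0,\infty)^2$ with $Q_{a,b}(Z\notin\mathcal Z)\le N^{-2}$ on $\Gamma$.

For a finite set $\mathcal C\subset\{c\in(0,\infty):\psi(c)>0\}$, put $m^{\mathcal C}=\max_{c\in\mathcal C}[\psi(c)-I_c]_+$, an empty maximum being zero. The subsets of $\Gamma\times\mathcal Z$ defined by
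$$\psi(a)-\beta-I_{a,b}(z)-\tfrac12m^{\mathcal C}(z)<\Xi/2$$
are open by semicontinuity. They increase with $\mathcal C$, and they cover $\Gamma\times\mathcal Z$ by the definition of $\Xi$. By compactness, one of them is the whole set. Fix this $\mathcal C$.

Choose $\zeta>0$ so small that the intervals $[c-\zeta,c+\zeta]$, $c\in\mathcal C$, are disjoint subsets of $(0,\infty)$, that $p_c=\psi(c)-3(1+\tau)\zeta>0$, and that $m=\max_{c\in\mathcal C}[p_c-I_{c-\zeta}]_+$ satisfies
$$\psi(a)-\beta-I_{a,b}(z)-\tfrac12m(z)<\Xi/4\quad\text{on }\Gamma\times\mathcal Z.\tag{10}$$

If $|a_i-c|<\zeta$, then $Q_{a_i}\ge N^{-2(1+\tau)\zeta}Q_{c-\zeta}$ pointwise. If such a cell is unperturbed and has $\tilde a_i=a_i$, we can therefore generate it by tossing a coin with success probability $N^{-2(1+\tau)\zeta}$. On success we draw from $Q_{c-\zeta}$, and otherwise from the residual law. With probability tending to one, there are at least $N^{p_c}$ successes for every $c\in\mathcal C$.

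**Step 4: replacement.** Suppose a perturbed cell has value $z\in\mathcal Z$ with $m(z)>0$. Replace it by a fresh draw from $Q_{c-\zeta}$, where $c=c(z)$ attains $m(z)$. Replace any other perturbed cell by a draw from $Q_0$. Given $\tilde{\mathbf a}$, the set of perturbed cells and their discarded values, the new table has a null law. It is therefore a mixture of nulls.

Now condition also on the coins, and make the replacements one at a time. For lattice points $z\in\mathcal Z$, Stirling's formula gives
$$(CL)^{-1}N^{-I_{a,b}(z)}\le Q_{a,b}(Z=z)\le N^{-I_{a,b}(z)}.$$
Apply Lemma 4.6(b) with $k=2$ and with $W$ the point mass at $z$. It shows that one replacement costs at most $C\sqrt L\,N^{-m(z)/2}$. This bound is trivial when $m(z)=0$.

The square $\mathcal Z$ contains $O(L^2)$ lattice points. The expected total cost is therefore at most
$$o(1)+CL^{5/2}\sum_i\ \sum_{b:(a_i,b)\in\Gamma}N^{-\beta-\min_{z\in\mathcal Z}\{I_{a_i,b}(z)+m(z)/2\}}.$$
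The minimum is lower semicontinuous on $\Gamma$. By (6) and (10), the second term is at most $N^{\Xi/4+o(1)}$, which tends to zero. ∎

### 4.3 Region of full power: proof of Theorem 1.1(i)

Every sequence chosen from $\mathcal N_{\eta_N}(\mathbf a)$ has profile $\psi$. So it suffices to show that the power tends to one at an arbitrary sequence with this profile.

We will find numbers $s,\mu,\nu$ and $q\in[0,1]$ with
$$s>\tfrac12[\mu-q]_+,\qquad s>\nu-q,\tag{11}$$
such that for every $\delta'>0$, some $J$ and $u\in[1/N,1]$ satisfy, for large $N$,
$$u\le N^{\delta'-q},\qquad S\ge N^{s-\delta'},\qquad N_0\le N^{\mu+\delta'},\qquad N_1\le N^{\nu+\delta'}.\tag{12}$$
Lemma 4.5 then completes the proof. Choose $a$ with $\psi(a)>\Phi\psi(a)$.

**Case $a<\infty$.** There are $b\in\{a^+,a^-\}$ with $b\ne a$, and a point $z$, such that
$$s:=\psi(a)-\beta-I_{a,b}(z)>\tfrac12m_\psi(z).$$
By Lemma 4.2, $I_{a,b}+\frac12m_\psi$ is a supremum of convex functions. It is finite at $(a,b)$. Moving $z$ slightly toward $(a,b)$, we may therefore assume $t:=\bar z>0$. Put $q=q(z)$ and
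$$\mu=\sup_{0<c<\infty}[\psi(c)-(1+\tau)D(t|c)]_+,\qquad \nu=\max_{0\le c<\infty,\ \pm}\{\psi(c)-\beta-(1+\tau)D(t|c_1(c,c^\pm))\}.$$
The maximum is attained, because the expression is upper semicontinuous and tends to $-\infty$ as $c\to\infty$. Joint convexity of $D$ gives $\nu\ge s>0$.

By (2), $m_\psi(z)=[\mu-q]_+$, so the first inequality in (11) holds. If $\nu\le\mu/2$, it implies the second.

If $\nu>\mu/2$, replace $(a,b)$ by a pair attaining $\nu$, and replace $z$ by $(a,b)\,t/c_1(a,b)$. This leaves $t,\mu,\nu$ unchanged and makes $s=\nu$. The new pair is not $(0,0)$, so $a\ne b$ and the new $q$ is positive. Thus (11) holds again.

Take $J=\{t':|\sqrt{t'}-\sqrt t|\le\delta\}$ and $u=\min\{1,N^{\delta-q}\}$, with $\delta$ small. Every neighborhood of $a$ contains at least $N^{\psi(a)-o(1)}$ of the $a_i$. For the chosen sign, $c\mapsto I_{c,c^\pm}(z)$ is continuous at $a$, with value below $1/2$. Lemma 4.4 therefore gives the bound on $S$.

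The function $(t',c)\mapsto\min\{2,(1+\tau)D(t'|c)\}$ extends continuously to the compact set $[t/2,2t]\times[0,\infty]$. So (3) and (6) give the bounds on $N_0$ and $N_1$ once $\delta$ is small enough.

**Case $a=\infty$.** Choose $v$ with
$$s:=\psi(\infty)-\beta-\omega(v-h)^2>\tfrac12[\psi(\infty)-\omega v^2]_+.$$
Put $q=\min\{1,\omega v^2\}$, $\mu=\psi(\infty)$ and $\nu=\mu-\beta$. Since $\nu\le\mu/2$, (11) holds.

Take $J=[A,\infty)$ with $A$ large, and $u=\min\{1,N^{\delta'-q}\}$. Apply Lemma 4.4 at the points $z_{a_i}$ of (5), for the cells with $a_i>2A$. This gives the bound on $S$. A cell with $a_i\le A/2$, perturbed or not, enters $J$ with probability at most $N^{-2}$ by (3). At most $N^{\mu+\delta'/2}$ cells have $a_i>A/2$. This proves (12). ∎

### 4.4 Proof of Corollary 1.2

In (a), $m_\psi=0$ and $\Xi=1-\beta>0$. In (b), $\Xi=1-\Phi1(\infty)$, and (9) applies.

In (c), for each fixed $a>0$, the number of cells with $a_i>a$ is asymptotic to $C(n/(aL))^{1/\xi}$. Hence $\psi(0)=1$ and $\psi=\kappa$ on $(0,\infty]$, so that $\Phi\psi=\Phi\kappa$. By (8), (9) and Lemma 4.3, $\Phi\kappa$ is smallest at $\infty$. Therefore $\Xi$ is the larger of
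$$\min_k\big\{1-\beta-(1-\tfrac1k)\kappa+(2^{1-1/k}-1)\tfrac r2\big\}\quad\text{and}\quad\min_k\big\{\tfrac\kappa k-\beta+(k-1)\tfrac r2\big\}.$$
The first has the sign of $r-\kappa\rho_{\sf low}(1-(1-\beta)/\kappa)$. The second is negative if $\kappa<\beta$, and has the sign of $r-\kappa\rho_{\sf high}(\beta/\kappa)$ if $\kappa>\beta$. ∎

### 4.5 Proof of Theorem 1.3

Suppose $\Xi_{\rm HC}>0$. Choose $s$ and $q$ as at the start of either case of Section 4.3, with $\Phi1$ in place of $\Phi\psi$. Then $(1-q)/2<s<1/2$, so $q>0$. Take $J=[0,\infty)$ and $u=N^{\delta-q}$, with $\delta$ small. As in that section, Lemma 4.4 yields
$$S\ge N^\delta\sqrt{Nu},\qquad Nu\ge1,\qquad u\to0.\tag{13}$$
The count $\tilde O=\#\{i:\tilde\pi_i\le u\}$ has mean between $(1-\epsilon)Nu+S$ and $Nu+\epsilon N=o(N)$. Its variance is at most its mean, and $\epsilon Nu\le\sqrt{Nu}$. By Chebyshev's inequality, $Nu+S/4\le\tilde O\le\alpha_0N$ with probability tending to one. The index $i=\tilde O$ then gives
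$$\mathrm{HC}^\star\ge\frac{\tilde O-Nu}{\sqrt{Nu}}\ge\frac{N^\delta}4.$$

Suppose instead that $\Xi_{\rm HC}<0$. With probability tending to one, at least $N/2$ cells are unperturbed, and their randomized P-values are uniform. For $a\neq b$, the density of $\tilde\pi$ under $Q_{a,b}$ is a conditional expectation of $dQ_{a,b}/dQ_{c_k}$. By (2), its $L^k$ norm is at most $N^{\Lambda_k(a,b)}$.

By Lemma 4.6(b) and (8), replacing this P-value by a uniform one costs at most $4N^{-G_1(a,b)}$. The expected total cost is at most $o(1)+4\sum_iN^{-\Phi1(a_i)}$. This tends to zero by (6). ∎

### 4.6 Proof of Theorem 1.4

Iterating $\Phi_\gamma$ gives a comparison principle: if $\psi\le\Phi_\gamma\psi$, then $\psi\le\Phi_\gamma\psi\le\psi^*$. The same holds with all inequalities reversed. In particular, $0\le\psi^*\le2$.

**The fixed point is upper semicontinuous.** The functions $a\mapsto G_{\psi^*}(a,a^\pm)$ are infima of continuous functions with values in $[0,\infty]$. This gives the claim on $[0,\infty)$.

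Put $p=\limsup_{a\to\infty}\psi^*(a)$. By (2) and (5), $\limsup_{a\to\infty}m_{\psi^*}(z_a)\le[p-\omega v^2]_+$ for every $v$. Hence $p\le\min\{\gamma,\Phi p(\infty)\}$. The right side is a monotone contraction in $p$ with fixed point $\psi^*(\infty)$. Thus $p\le\psi^*(\infty)$.

**Dependence on $r$.** The definition of $V$ makes sense for all $\beta>0$. Rescaling $\psi$ to $\lambda\psi(\cdot/\lambda)$ shows that $\psi^*(0)$ and $\max\psi^*$ are homogeneous of degree one in $(\beta,r,\gamma)$. By contraction they are Lipschitz in $(\beta,\gamma)$, uniformly in $r$. Hence $V$ is continuous in $r$.

We claim that
$$V(\lambda r)\ge1\ \text{ and }\ \lambda>1\quad\Longrightarrow\quad V(r)>1.\tag{14}$$
Let $\psi$ be the fixed point at intensity $\lambda r$, and put $\psi_\lambda(a)=\psi(\lambda a)$. For $a\ne b$, write $F_{\theta,c}=I_{a,b}-\theta I_c$. By homogeneity,
$$G_\psi(\lambda a,\lambda b)=\inf_z\ \sup_{0\le\theta\le1/2,\ c>0}\{\theta\psi_\lambda(c)+\lambda F_{\theta,c}(z)\}.$$
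The same expression without the factor $\lambda$ in front of $F_{\theta,c}$ equals $G_{\psi_\lambda}(a,b)$. Set
$$\sigma=\tfrac12\min\{1,(\lambda-1)K(a,b)\}>0,\qquad z'=\tfrac{1-\sigma}\lambda z+\big(1-\tfrac{1-\sigma}\lambda\big)(a,b).$$
Since $F_{\theta,c}$ is convex, $F_{\theta,c}(a,b)\le-\theta K(a,b)$ and $\psi_\lambda\le2$, we have
$$\theta\psi_\lambda(c)+\lambda F_{\theta,c}(z')\le(1-\sigma)\{\theta\psi_\lambda(c)+F_{\theta,c}(z)\}.$$
Thus $G_\psi(\lambda a,\lambda b)\le(1-\sigma)G_{\psi_\lambda}(a,b)$.

It follows that $\Phi\psi_\lambda(a)$, computed at intensity $r$, is at least $\Phi\psi(\lambda a)$, computed at intensity $\lambda r$. The inequality is strict when the latter exceeds $\beta$. By (9), the same holds at $a=\infty$. Comparison now shows that the fixed point at intensity $r$ is at least $\Phi_\gamma\psi_\lambda$. At the point that defines $V(\lambda r)$, the cap $\gamma$ is absent or exceeds $1$. This proves (14).

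For large $r$ we have $\Phi\beta=\beta$, because $K(a,a^+)\ge\tau h^2/(1+\tau)$. Then $V\le\beta$, so $\rho^*$ is finite. By (14) and continuity, $V-1$ has the sign of $\rho^*-r$. When $\gamma>1$ and $V<1$, the cap is inactive. Hence $\rho^*$ is the same for all $\gamma>1$.

**(i)** Let $V<1$. The profile $\psi$ of a sequence in $\mathcal A_\gamma$ satisfies $\psi\le\gamma$ on $(0,\infty]$. If $\gamma\le1$, then also $\psi(0)=1$, since $\sum_ia_i=o(N)$. If $\Xi(\psi)\le0$, then $\psi\le\Phi_\gamma\psi$, so $\psi\le\psi^*$ and $V\ge1$, a contradiction.

Thus every such profile has $\Xi>0$. If SHC were not uniformly powerful over $\mathcal A_\gamma$, Lemma 4.1(a) would give a subsequence contradicting Theorem 1.1(i).

**(ii)** Let $d=V-1>0$. Put $\psi=\psi^*-d$, with negative values replaced by $-\infty$. This replacement does not affect $\Phi\psi$. The function $\psi$ is upper semicontinuous, has maximum $1$, and is at most $\gamma-d$ on $(0,\infty]$. By Lemma 4.1(b), it is the profile of a sequence $\mathbf a$ with $\mathcal N_1(\mathbf a)\subset\mathcal A_\gamma$ for large $N$. Moreover,
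$$\Phi\psi\ge\Phi\psi^*-d/2\ge\psi+d/2.$$
So $\Xi(\psi)<0$, and Theorem 1.1(ii) applies.

**(iii)** Since $\Phi\psi^*\ge\beta\ge\gamma$, we have $\psi^*=\gamma$ on $(0,\infty]$. Thus $V=\beta+G_\gamma(0,h^2)$, and (8) gives the formula.

For the last two parts, take $\tau=1$ and $\gamma=\infty$. We use the following observation. Suppose that $\psi\le1$ everywhere and $\psi\le p$ on $(h^2/4,\infty)$, where $p\ge[1-0.19h^2]_+$. Then
$$G_\psi(a,a^+)\le G_p(a,a^+)\quad\text{for all }a\ge0.\tag{15}$$
Indeed, by Lemma 4.2 the minimizer on the right has $\bar z\ge h^2/2$. For $c\le h^2/4$ we then have $2D(\bar z|c)\ge(\log2-\frac12)h^2>0.19h^2$. By (2), $m_\psi\le m_p$ at that minimizer.

**(iv)** Since $2^{1-1/k}-1<k-1$ for $k>1$, we have $\rho_{\sf high}<\rho_{\sf low}$. At $r=\rho_{\sf high}(\beta)$, Lemmas 4.2 and 4.3 give $\Phi1\ge1$ and $\Phi1(0)>1$. By comparison, $V>1$.

At $r=\rho_{\sf low}(\beta)$, the same lemmas show that $\psi_1=\Phi1$ is continuous, equals $1$ at $0$, and is below $1$ on $(0,\infty]$. Hence $\psi^*\le\Phi\psi_1\le\psi_1$. Applying (15) to $\psi_1$ with some $p<1$, and then (8), gives
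$$\Phi\psi_1(0)\le\beta+G_p(0,h^2)<1.$$
Thus $\psi^*<1$ everywhere, and $V<1$ by upper semicontinuity.

**(v)** Let $r=\beta\rho_{\sf low}(2-1/\beta)$, so that $\beta+G_\beta(0,h^2)=1$. Since $\psi^*\ge\beta$, we have $V\ge1$. Let $\bar\psi$ equal $1$ on $[0,h^2/4]$ and $\beta$ elsewhere. It suffices to show $\Phi\bar\psi\le\bar\psi$, for then $V=1$.

Taking $k=5/3$ in the definition of $\rho_{\sf low}$ gives
$$h^2\ge\beta\,\frac{2/5-1/19}{2^{2/5}-1}>1.087\beta.$$
So (15) applies with $p=\beta$. With Lemma 4.3, it gives $\Phi\bar\psi(a)\le\beta+G_\beta(a,a^+)\le1$ for finite $a$.

The function $a\mapsto K(a,a^+)$ is nondecreasing. Indeed, its derivative has the sign of $g(1-d)+g(1+d)$, where $g(u)=\sqrt u\log u$ and $d=(a^+-a)/(a^++a)$. This expression is even in $d$ and vanishes at $0$. It is convex, because $g''(u)=-\frac14u^{-3/2}\log u$ gives $g''(1-d)+g''(1+d)\ge0$.

For $a>h^2/4$, therefore,
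$$K(a,a^+)\ge h^2\big(\tfrac14\log\tfrac15+\tfrac94\log\tfrac95\big)>0.92h^2>\beta.$$
Taking $z=(a,a^+)$ shows that $G_\beta(a,a^+)=0$ for these $a$. Finally, $\Phi\bar\psi(\infty)=\beta$ because $h^2>\beta$. ∎

### 4.7 Proof of Theorem 1.5

Let $r>\rho_{\sf low}(\beta)$, so that $\Delta=1-\beta-G_1(0,h^2)>0$. By (8) and Lemma 4.3, each perturbed cell has a point $z_i$ with
$$I_{a_i,b_i}(z_i)+\tfrac12(1-q(z_i))\le1-\beta-\Delta.$$
In particular, $q(z_i)>2\beta-1$. Fix a small $\delta>0$. For some $q\in[2\beta-1,1]$, at least a fraction $\delta$ of these cells have $q(z_i)\in[q,q+\delta]$. With $J=[0,\infty)$ and $u=N^{\delta-q}$, Lemma 4.4 gives
$$S\ge N^{\Delta+(1-q)/2-2\delta}.$$
So (13) holds uniformly over the class. Also $uN_1\le2\sqrt{Nu}$. Lemma 4.5 shows that SHC is powerful, and the argument following (13) shows the same for HC.

Let $r<\rho_{\sf low}(\beta)$. Choose $k$ with $1/k-\beta+\Lambda_k(0,h^2)<0$, and put $c=c_k(0,h^2)$. Give a uniformly random set of $\lceil N^{1-\beta}\rceil$ cells the law $Q_{0,h^2}$, and give the others the law $Q_c$. By (2) and Lemma 4.6(b), the total variation distance from $Q_c^{\otimes N}$ is
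$$O\big(N^{1-\beta}\,N^{1/k-1}\,N^{\Lambda_k(0,h^2)}\big)\to0.\qquad∎$$

### 4.8 Proof of Theorem 1.6

We have $\varphi_k((1-w)_+^2)\le\varphi_k((1+w)^2)$ for $w\ge0$. For $w\le1$, this follows by integrating $(1+w)^{2k-1}+(1-w)^{2k-1}\ge2$. For $w>1$, it follows because $\varphi_k$ is nondecreasing on $[1,\infty)$.

By (2) and Lemma 4.6(a), the squared Hellinger distances between $H_0(\mathbf a)$ and $H_1(\mathbf a)$ therefore sum to at most
$$4N^{1-k\beta+a_N\varphi_k(a_N^+/a_N)}.$$
If $\beta>\beta_0$, this tends to zero for a suitable $k$, using (4) when $a=\infty$.

Now let $\beta<\beta_0$. The case $a=0$ is Corollary 1.2(a). For $0<a<\infty$, we have $m_\psi=[1-I_a]_+$, and (7) gives $\Xi\ge\beta_0-\beta>0$.

For $a=\infty$, (9) with $w=2$ gives $v$ such that
$$s:=1-\beta-2(v-h)^2>\tfrac12[1-2v^2]_+.$$
We may take $v\ge h$, since the objective in (9) decreases on $(-\infty,h]$. Put $z=(a_N,(\sqrt{a_N}+v)^2)$ and $J=\{t:|\sqrt t-\sqrt{\bar z}|\le\delta\}$. By (3), (4) and Lemma 4.4, the bounds (12) hold for small $\delta$, with
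$$q=\min\{1,\omega v^2\},\qquad \mu=1-(2-\omega)v^2,\qquad \nu=1-\beta-(2-\omega)(v-h)^2.$$
If $q=1$, then (11) follows from $s>0$. Otherwise $\mu-q=1-2v^2$ and $s-\nu+q=\omega\{v^2-(v-h)^2\}>0$, so (11) holds again. Lemma 4.5 completes the proof. ∎
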